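# Conformal Teleparallel Theories That Strictly Contain General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modification of General Relativity (GR) is expected to keep the solutions of GR while adding new ones. This property is established here for conformal teleparallel models in an integrable Weyl geometry, with a Lagrangian given by a function $f$ of the torsion scalar. The main step is an existence theorem: on any connected noncompact spacetime that has a tetrad, every smooth function is the torsion scalar of a smooth global tetrad of the same metric. On a compact spacetime the only obstruction is one integral. Consequently, every noncompact solution of the Teleparallel Equivalent of General Relativity (TEGR) solves every suitably normalized model globally, with no assumption of symmetry or analyticity. The inclusion is strict exactly when $f$ is not affine. A local inclusion is also proved for a conformal model without a scalar field.

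## I. Introduction

Teleparallel theories describe gravity by the torsion of a tetrad field. The best known of them, the TEGR, has the field equations of GR and supplies an expression for the gravitational energy-momentum [1]. Conformally invariant versions were constructed by Maluf and Faria [2], and Weyl geometry gives them a natural setting [3].

In this setting Formiga [4] studied a model invariant under diffeomorphisms, local Lorentz transformations (LLT) and Weyl transformations (WT), and reported that its class of solutions is wider than that of the TEGR. We shall see that the additional solutions are solutions of GR written in another Weyl gauge. To obtain a wider class we use nonlinear Lagrangians, a possibility raised at the end of Ref. [4]. In a suitable gauge these are the $f(T)$ theories [5]. The difficulty then lies in showing that no solution of GR is lost.

A tetrad with constant torsion scalar $T$ reduces the $f(T)$ equations to Einstein's. Such tetrads have been found metric by metric, for instance for the Schwarzschild [6], Kerr [7] and McVittie [8] spacetimes. One expects them to exist locally, since a single condition is imposed on six Lorentz parameters [9]. Global regularity is harder, and torsion invariants often diverge at horizons [10]. Recently Ahmad [11] constructed a Kerr–AdS tetrad with $T=0$ that is regular across the future horizon and the poles, with controlled asymptotics, for restricted ranges of the parameters. We know of no global result for general metrics.

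The following results are proved here.

- **(A)** The torsion scalar can be prescribed arbitrarily and globally, at fixed metric, on any connected noncompact spacetime with a tetrad. In the compact case one integral condition is necessary and sufficient.
- **(B)** If $f(0)=-2\Lambda$ and $f'(0)=1$, the conformal model defined by $f$ contains every noncompact solution of the TEGR with cosmological constant $\Lambda$.
- **(C)** This inclusion is strict if and only if $f$ is not affine.
- **(D)** The purely geometrical conformal theory of Ref. [2] locally contains every real-analytic Einstein metric.

The proof of (A) uses two earlier ideas. A boost and a rotation that commute act linearly on $T$, as found by Ferraro and Fiorini [12]. Generic underdetermined linear equations can be solved by differentiation alone, a principle due to Gromov [13].

Section II fixes the notation and Sec. III presents the models. Result (A) is proved in Sec. IV, and Sec. V shows that the construction can be made to reproduce the energy-momentum of the TEGR to any accuracy. Results (B) and (D) are obtained in Sec. VI, and (C) in Sec. VII. Section VIII contains the discussion.

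## II. Notation and Conventions

The spacetime $M$ is a connected four-manifold without boundary, and all fields are smooth. A tetrad is a frame $e_a$ on $M$, with coframe $\theta^a$, determinant $e$ and metric $g=\eta_{ab}\theta^a\theta^b$ of signature $(+,-,-,-)$. The symbols $\nabla$, $R$ and $G_{\mu\nu}$ refer to the Levi-Civita connection, with the signs of Ref. [4], and $\kappa=8\pi G$.

We set

$$T^a{}_{bc}=d\theta^a(e_b,e_c),\qquad T_a=T^b{}_{ba}=-\nabla_\mu e_a{}^\mu, \tag{1}$$

$$\Sigma^{abc}=\tfrac14\left(T^{abc}+T^{bac}-T^{cab}\right)+\tfrac12\left(\eta^{ac}T^b-\eta^{ab}T^c\right),\qquad T=\Sigma^{abc}T_{abc}. \tag{2}$$

These quantities obey the identity [1]

$$T=-R+2\nabla_\mu T^\mu. \tag{3}$$

The bivector $X\wedge Y$ has components $X^\mu Y^\nu-Y^\mu X^\nu$. A constant Lorentz generator $J^a{}_b$ is identified with the bivector field $J^{\mu\nu}=J^{ab}e_a{}^\mu e_b{}^\nu$. The derivative of a function $\alpha$ along a vector field $X$ is written $X(\alpha)$.

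## III. Conformal Teleparallel Models in Weyl Geometry

### A. Action and field equations

Following Refs. [3,4], take a Weyl 1-form $\sigma$ and the connection whose components in the frame $e_a$ are $\omega^a{}_{\mu b}=-\frac12\sigma_\mu\delta^a_b$. Its torsion is

$$\mathcal T^a{}_{bc}=T^a{}_{bc}+\tfrac12\left(\sigma_c\delta^a_b-\sigma_b\delta^a_c\right). \tag{4}$$

Let $\mathcal T$ be the scalar obtained by using this torsion in Eq. (2). In the integrable case $\sigma=d\varphi$, a WT acts by $\theta^a\to\mathrm e^{w}\theta^a$ and $\varphi\to\varphi+2w$. It leaves invariant the coframe $\hat\theta^a=\mathrm e^{-\varphi/2}\theta^a$, for which

$$\hat g=\mathrm e^{-\varphi}g,\qquad \hat e=\mathrm e^{-2\varphi}e,\qquad \hat T^a{}_{bc}=\mathrm e^{\varphi/2}\mathcal T^a{}_{bc},\qquad \hat T=\mathrm e^{\varphi}\mathcal T. \tag{5}$$

For a smooth function $f$ on an open interval, consider

$$S=\int d^4x\; e\,\mathrm e^{-2\varphi}f(\mathrm e^{\varphi}\mathcal T)+S_M=\int d^4x\;\hat e\,f(\hat T)+S_M, \tag{6}$$

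where matter couples only to $\hat g$. The model of Ref. [4] is $f(T)=T-2\Lambda$, while $f(T)=T^2$ gives the density $e\mathcal T^2$ suggested there.

The action is invariant under diffeomorphisms, under WT, and under LLT that transform the frame and the connection components together. In general it does depend on which frame carries the connection specified above. Below, "changing the tetrad" means changing this frame.

Since $S$ depends on $(\theta^a,\varphi)$ only through $\hat\theta^a$, a pair $(\theta^a,\varphi)$ is a solution exactly when $\hat\theta^a$ satisfies the $f(T)$ equations [9]. With the hats omitted, these are

$$f'G_\lambda{}^\mu-\tfrac12(Tf'-f)\,\delta_\lambda^\mu+2\Sigma_\lambda{}^{\mu\nu}\partial_\nu f'=\kappa\,\Theta_\lambda{}^\mu, \tag{7}$$

where $\Theta_{\mu\nu}$ is the matter energy-momentum tensor. If $T$ equals a constant $T_0$ with $f'(T_0)\ne0$, they become

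$$G_{\mu\nu}-\Lambda_0g_{\mu\nu}=\kappa_0\Theta_{\mu\nu},\qquad \kappa_0=\frac{\kappa}{f'(T_0)},\qquad \Lambda_0=\frac12\left[T_0-\frac{f(T_0)}{f'(T_0)}\right]. \tag{8}$$

### B. The affine case

For $f=T-2\Lambda$, Eq. (7) is Einstein's equation for $\hat g$, in agreement with Ref. [2]. Hence no choice of boundary conditions can produce a new Weyl-invariant metric. The solutions called nonequivalent in Ref. [4] can be identified directly.

The spherical one has $\varphi=2\ln(1+Cr)$, up to a constant, and its metric factorizes as

$$g_{tt}=-\frac1{g_{rr}}=(1+Cr)^2\left[1+\frac{C_1(1+Cr)}{r}\right]. \tag{9}$$

In the coordinate $\hat r=r/(1+Cr)$, the metric $\hat g$ is Schwarzschild's, with $\hat g_{tt}=1+C_1/\hat r$.

For the cosmological one, put $\hat t=\int\mathrm e^{-\varphi/2}dt$. The scale factor of $\hat g$ is then $\big(C_1\pm\frac32\sqrt{\kappa\bar\rho/3}\;\hat t\,\big)^{2/3}$, which is the Einstein–de Sitter universe.

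From now on we use the gauge $\varphi=0$ and drop the hats.

## IV. Tetrads with a Prescribed Torsion Scalar

The precise form of result (A) is the following.

*Let $e_a$ be a tetrad on $M$ and let $F$ be a smooth function. If $M$ is noncompact, there is a smooth map $L:M\to SO^+(1,3)$, homotopic to the constant map $1$, such that the tetrad $\bar e_a=L^b{}_ae_b$ has $\bar T=F$ everywhere. If $M$ is compact, such a map exists if and only if*

$$\int_M d^4x\;e\,(F+R)=0. \tag{10}$$

The necessity of Eq. (10) follows by integrating Eq. (3).

For the converse, note that $M$ is oriented by its tetrad. By de Rham's theorem, every function on a noncompact $M$ is a divergence, and so is every function of zero integral on a compact $M$. In both cases $F+R$ is a divergence. By Eq. (3), for any tetrad of $g$ there is therefore a vector field $Y$ with

$$h\equiv\tfrac12(T-F)=\nabla_\mu Y^\mu. \tag{11}$$

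We shall reduce the problem to a linear equation, solve it under a condition on Lie brackets, and then show that this condition can always be arranged.

### A. Reduction to a linear equation

Let $L=\exp(\alpha J)$, where $J$ is a constant generator and $\alpha$ is a function. Since $\bar\theta^a=(L^{-1})^a{}_b\theta^b$ and $L\,dL^{-1}=-J\,d\alpha$, we have exactly

$$\bar T^\lambda{}_{\mu\nu}=T^\lambda{}_{\mu\nu}-J^\lambda{}_\nu\partial_\mu\alpha+J^\lambda{}_\mu\partial_\nu\alpha. \tag{12}$$

Substitution in Eqs. (1) and (2) gives

$$\bar T^\nu=T^\nu-J^{\mu\nu}\partial_\mu\alpha, \tag{13}$$

$$\bar\Sigma^{\lambda\mu\nu}=\Sigma^{\lambda\mu\nu}-\tfrac12\left(g^{\lambda\rho}J^{\mu\nu}+g^{\lambda\mu}J^{\nu\rho}+g^{\lambda\nu}J^{\rho\mu}\right)\partial_\rho\alpha. \tag{14}$$

As $R$ does not change and $J^{\mu\nu}$ is antisymmetric, Eqs. (3) and (13) yield

$$\bar T=T-2V_J(\alpha),\qquad V_J^\mu=\nabla_\nu J^{\mu\nu},\qquad \nabla_\mu V_J^\mu=0. \tag{15}$$

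Now take the commuting generators $J_1=e_0\wedge e_1$ and $J_2=e_2\wedge e_3$, with associated fields $V_1$ and $V_2$. For $L=\exp(\alpha J_1+\beta J_2)$ we have $L\,dL^{-1}=-J_1d\alpha-J_2d\beta$, so the two contributions add in Eqs. (12)–(15). The condition $\bar T=F$ becomes

$$V_1(\alpha)+V_2(\beta)=h. \tag{16}$$

The method of Refs. [7,8] corresponds to $\beta=0$ and integration along $V_1$. In a general spacetime this can fail at zeros or closed orbits of $V_1$. Keeping both unknowns lets us avoid integration along orbits.

### B. Solution of the linear equation

Write $\mathrm{ad}_VX=[V,X]$ and consider the sixteen fields

$$X_j=\mathrm{ad}_{V_1}^{\,j}V_2,\qquad X_{8+j}=\mathrm{ad}_{V_2}^{\,j}V_1,\qquad j=1,\dots,8. \tag{17}$$

Call the tetrad *generic* if they span the tangent space at every point. We show that Eq. (16) has a global smooth solution for every generic tetrad.

Let $\mathsf X$ be the $4\times16$ matrix of tetrad components of the $X_n$. It has rank four, so $\gamma=\mathsf X^{\mathsf T}(\mathsf X\mathsf X^{\mathsf T})^{-1}Y$ is smooth and $Y=\sum_n\gamma_nX_n$. Brackets of divergence-free fields are divergence-free. Equation (11) therefore gives

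$$h=\sum_nX_n(\gamma_n). \tag{18}$$

For each iterated bracket $X$ of $V_1$ and $V_2$ there are linear differential operators $A_X$ and $B_X$ such that $X(u)=V_1(A_Xu)+V_2(B_Xu)$ for all functions $u$. This is clear for $X=V_i$, and it follows by induction from $[V_i,X](u)=V_i(Xu)-X(V_iu)$. Hence

$$\alpha=\sum_nA_{X_n}\gamma_n,\qquad \beta=\sum_nB_{X_n}\gamma_n \tag{19}$$

solve Eq. (16). Note that they vanish on any open set where $Y$ vanishes.

### C. Existence of generic tetrads

We use Thom's jet transversality theorem [14] in the following form. If $Z$ is a countable union of submanifolds of the jet space $J^k(M,SO^+(1,3))$, each of codimension greater than $\dim M$, then the maps whose $k$-jets avoid $Z$ are dense in the Whitney $C^\infty$ topology.

For the tetrad $L^b{}_ae_b$, the values $V_i(p)$ depend on the 1-jet of $L$ at $p$. The values $X_j(p)$ and $X_{8+j}(p)$ depend on its $(j+1)$-jet. It suffices to show that the 9-jets at which the fields (17) fail to span lie in finitely many submanifolds of codimension at least five.

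Fix coordinates $x^\mu$ centered at $p$, and a tetrad representing an arbitrary jet. Transform this tetrad by $\exp(su\lambda)$, where $u$ is a function and $\lambda$ a constant generator, and let $\delta$ denote $d/ds$ at $s=0$. Then $\delta J_i^{\mu\nu}=u[\lambda,J_i]^{\mu\nu}$, so

$$\delta V_i^\mu=[\lambda,J_i]^{\mu\nu}\partial_\nu u+u\,\nabla_\nu[\lambda,J_i]^{\mu\nu}. \tag{20}$$

A real linear map has the same rank as its complexification, so we may use complex $\lambda$. For $\epsilon,\zeta=\pm1$, put $\ell_\epsilon=e_0+\epsilon e_1$ and $m_\zeta=e_2+i\zeta e_3$. Since $J_1\ell_\epsilon=-\epsilon\ell_\epsilon$ and $J_2m_\zeta=-i\zeta m_\zeta$, the generator $\lambda=\ell_\epsilon\wedge m_\zeta$ satisfies

$$[\lambda,J_1]=\epsilon\lambda,\qquad[\lambda,J_2]=i\zeta\lambda. \tag{21}$$

As $\xi$ ranges over any nonempty open set of real covectors, the vectors $(\lambda\xi)^\mu=\lambda^{\mu\nu}\xi_\nu$ span the complex plane generated by $\ell_\epsilon$ and $m_\zeta$.

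First take $u=\xi_\mu x^\mu$. At $p$,

$$(\delta V_1,\delta V_2)=(\epsilon\,\lambda\xi,\;i\zeta\,\lambda\xi). \tag{22}$$

The span of these variations contains $(\epsilon w,i\zeta w)$ for $w=\ell_\epsilon$ and for $w=m_\zeta$. Changing $\zeta$ in the first case and $\epsilon$ in the second, we obtain $(w,0)$ and $(0,w)$ for all four basis vectors $w$. Thus $(V_1(p),V_2(p))$ is a submersive function of the jet at $p$, and the set $V_1=V_2=0$ is a submanifold of codimension eight.

Next suppose $V_1(p)\ne0$, and take $u=(\xi_\mu x^\mu)^{j+1}/(j+1)!$ with $1\le j\le8$. By Eq. (20), the derivatives of the $V_i$ of order less than $j$ do not vary at $p$. Hence $\delta X_n(p)=0$ for $n<j$. The terms of $X_j$ with derivatives of order $j$ are

$$V_1^{\mu_1}\cdots V_1^{\mu_{j-1}}\left(V_1^\nu\,\partial_{\mu_1}\cdots\partial_{\mu_{j-1}}\partial_\nu V_2-V_2^\nu\,\partial_{\mu_1}\cdots\partial_{\mu_{j-1}}\partial_\nu V_1\right),$$

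so that

$$\delta X_j(p)=\xi(V_1)^{j-1}\left[i\zeta\,\xi(V_1)-\epsilon\,\xi(V_2)\right]\lambda\xi. \tag{23}$$

The scalar factor is nonzero for every real $\xi$ with $\xi(V_1)\neq0$. These variations therefore span the complexified tangent space.

It follows that the differential of $(X_1(p),\dots,X_8(p))$ is block triangular with surjective diagonal blocks, so this map is a submersion where $V_1\ne0$. The $4\times8$ matrices of rank $r\le3$ form a submanifold of codimension $(4-r)(8-r)\ge5$, and its preimage has the same codimension. Where $V_2\ne0$, the same argument applies to $X_9,\dots,X_{16}$.

Thom's theorem now supplies a map $L_0$, arbitrarily close to $1$, that makes the tetrad generic. Applying Sec. IV B to this new tetrad, we obtain $L=L_0\exp(\alpha J_1+\beta J_2)$ with $\bar T=F$. Both factors are homotopic to $1$, and (A) is proved.

### D. Stationary spacetimes

The construction can respect a time translation. *Suppose that a Killing field $K$ generates a free and proper action of $\mathbb R$ with noncompact quotient $Q$, and that $K(F)=0$. Then $g$ has a tetrad with $T=F$ that is invariant under the flow of $K$.*

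Indeed, $M\cong\mathbb R\times Q$, and dragging the given tetrad from one slice produces an invariant tetrad. We restrict $L$, $\alpha$ and $\beta$ to be functions on $Q$. The $V_i$ project to fields on $Q$ that are divergence-free for the volume form obtained by contracting $K$ with that of $M$. Every function on $Q$ is a divergence, so Sec. IV B applies on $Q$.

In Sec. IV C, the covectors $\xi$ must now annihilate $K$, and vectors are taken modulo $K$. Since $K$ is real, $\ell_\epsilon$ and $m_\zeta$ remain independent unless $K\parallel\ell_\epsilon$. If $K$ is parallel to neither $\ell_+$ nor $\ell_-$, both submersion arguments are unchanged.

If $K\parallel\ell_{-\epsilon}$, then $\ell_\epsilon,m_+,m_-$ project to a basis. The variations (23) still span, and the variations (22) have rank four. In all cases the exceptional jets lie in countably many submanifolds of codimension at least $4>\dim Q$, which is what Thom's theorem requires.

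## V. The Gravitational Energy-Momentum

Equation (7) expresses $\partial_\nu(ef'\Sigma^{a\mu\nu})$ as a conserved current. The total energy-momentum enclosed by a closed surface $\mathcal S$ is accordingly

$$P^a=\frac2\kappa\oint_{\mathcal S}dS_j\;e\,f'\,\Sigma^{a0j}. \tag{24}$$

For $f'=1$ this is the definition of Refs. [1,4]. For $T=T_0$ it is the same expression with $\kappa_0$ in place of $\kappa$. It depends on the tetrad, but this dependence can be controlled.

*Let $\mathcal S_n$ be a locally finite family of disjoint closed surfaces, and let $\varepsilon_n>0$. The tetrad in (A) can be chosen so that each integral $\oint_{\mathcal S_n}dS_j\,e\,\Sigma^{a0j}$ differs from its original value by less than $\varepsilon_n$.*

To prove this, put $\mathcal S=\bigcup_n\mathcal S_n$ and take $L_0$ so close to $1$ that it meets these bounds. By Eq. (22), the jets over $\mathcal S$ for which both $V_i$ are tangent to $\mathcal S$ have codimension $2+4$. We may require $L_0$ to avoid them too.

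Each point of $\mathcal S$ then has a coordinate box in which one of the $V_i$ is $\partial_s$ and $\mathcal S$ lies in $s=0$. Split $h$ near $\mathcal S$ by a partition of unity subordinate to these boxes. Integrate each piece in $s$ from $s=0$, and cut the result off away from $s=0$. Summing, we obtain functions $\alpha_0,\beta_0$ that vanish on $\mathcal S$ and solve Eq. (16) near $\mathcal S$.

The field $Y'=Y-\alpha_0V_1-\beta_0V_2$ is thus divergence-free on a tubular neighborhood of $\mathcal S$. This neighborhood has no third cohomology, so on it $Y'^\mu=\nabla_\nu B^{\mu\nu}$ for some bivector $B$. Subtracting $\nabla_\nu(\chi B^{\mu\nu})$, with $\chi$ a cutoff equal to $1$ near $\mathcal S$, we make $Y'$ vanish near $\mathcal S$ without changing its divergence.

Applying Eq. (19) to $Y'$ and adding $(\alpha_0,\beta_0)$ gives a global solution of Eq. (16) that vanishes on $\mathcal S$. In coordinates where $\mathcal S$ is given by constant $x^0$ and $x^1$, the integrand is $e\Sigma^{a01}$. The parenthesis in Eq. (14) is totally antisymmetric in $\rho,\mu,\nu$, so the change of the integrand involves only derivatives of $\alpha$ and $\beta$ along $\mathcal S$. These vanish, which proves the statement.

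In particular, take spheres tending to spatial infinity and $\varepsilon_n\to0$. When $T=T_0$, the limit of $P^a$ along this sequence is exactly the total energy-momentum of the TEGR with coupling $\kappa_0$, whenever the latter exists.

## VI. Solutions

### A. The solutions of General Relativity

Take $F=T_0$ in (A) and use Eq. (8). Since the metric and the matter fields are untouched, we reach the following conclusion.

*Let $f'(T_0)\neq0$. Every solution of Einstein's equations with constants $\kappa_0$ and $\Lambda_0$, on a noncompact spacetime that admits a tetrad, is realized by a smooth global solution of the model (6). The same holds on a compact spacetime if $\int d^4x\,e\,(T_0+R)=0$.*

Result (B) is the case $T_0=0$.

The hypothesis of a tetrad holds by definition for a solution of the TEGR. By Geroch's theorem [15], a noncompact, oriented and time-oriented spacetime admits a tetrad exactly when it admits a spin structure. This covers all orientable globally hyperbolic spacetimes.

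Thus the whole Kruskal manifold is included, as are smooth spacetimes describing collapse, mergers or gravitational waves. By Sec. IV D, each Kerr–Newman–(A)dS black hole also has a stationary tetrad with $T=0$ on its entire ingoing chart $r>0$, including the poles and the horizons in that chart.

There is a further consequence for the density $e\mathcal T^2$. Here $f(0)=f'(0)=0$, so the left side of Eq. (7) vanishes whenever $T\equiv0$. By (A), *every* noncompact spacetime with a tetrad is a vacuum solution of that model.

### B. A model without a scalar field

For an arbitrary Weyl form, Eq. (4) gives

$$\mathcal T=W-\tfrac23\mathcal T_a\mathcal T^a,\qquad W=T+\tfrac23T_aT^a,\qquad \mathcal T_a=T_a+\tfrac32\sigma_a. \tag{25}$$

The choice $\sigma_a=-\frac23T_a$, which is not integrable in general, turns $e\mathcal T^2$ into the purely geometrical conformal density $eW^2$ of Ref. [2]. Result (D) states that *every real-analytic metric with $G_{\mu\nu}=\Lambda g_{\mu\nu}$ is, near each point, the metric of a vacuum solution of this theory.*

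It is enough to find a local tetrad with $T_a=0$. At such a tetrad $eW^2$ and $eT^2$ have the same first variation, because $W-T$ is quadratic in $T_a$. Moreover, Eq. (3) gives $T=-R=4\Lambda$. Equation (7) for $f=T^2$ then reads $8\Lambda(G_{\mu\nu}-\Lambda g_{\mu\nu})=0$, which holds.

Divergence-free orthonormal frames were studied in Riemannian signature by D'Atri and Nickerson [16], and we recall an existence argument by R. Bryant for analytic metrics. We claim no novelty for their local existence, but give a Lorentzian proof for completeness.

Take Gaussian coordinates $(t,x^i)$ centered at $p$ and an analytic tetrad with $e_0=\partial_t$. Solve $e_1(\alpha)=-T^t$ analytically, with $\alpha(p)=0$ and $e_2(\alpha)(p)\ne0$. By Eq. (13), the boost $\exp(\alpha J_1)$ produces a tetrad $e'_a$ with $T'^{\,t}=0$.

Now transform $e'_a$ by $L=\exp\left(\sum_{i=1}^3u^i\,e'_0\wedge e'_i+u^4\,e'_1\wedge e'_2\right)$ and impose

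$$\bar T^i=0\quad(i=1,2,3),\qquad \bar T+R=0,\qquad u\big|_{t=0}=0, \tag{26}$$

where $\bar T^i$ are coordinate components. These are four analytic first-order equations for $u$.

At a point of $t=0$, the 1-jet of $L$ is that of $\exp(tJ)$, with $J$ the value of $\partial_tL$ there. Hence Eqs. (13) and (15) apply, with $t$ in place of $\alpha$. At $p$ the first three equations determine $\partial_tu^1,\partial_tu^2,\partial_tu^3$. The fourth is affine in $\partial_tu$, and the coefficient of $\partial_tu^4$ at $p$ is

$$-2V_{e_1'\wedge e_2'}(t)=2\nabla_\nu\left(\sinh\alpha\;e_2{}^\nu\right)=2e_2(\alpha)\neq0.$$

The system can therefore be solved for $\partial_tu$ near $p$, and the Cauchy–Kovalevskaya theorem gives a solution. Equations (3) and (26) imply $\partial_t(e\bar T^t)=0$, while Eq. (13) gives $\bar T^t=T'^{\,t}=0$ at $t=0$. Thus $\bar T^\mu=0$, and (D) follows.

This construction cannot be made global in general. A unit timelike divergence-free field on de Sitter spacetime would have a constant flux through the round slices. That flux is at least the volume of each slice, and these volumes are unbounded.

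## VII. Cosmology

To prove (C) we need a solution outside GR for every nonaffine $f$. Non-Einstein vacua are known for particular models (see, e.g., Ref. [11]). We obtain a family valid for all of them by boosting a Bianchi I tetrad. Position-dependent Lorentz transformations of such tetrads also occur in Ref. [17].

### A. Anisotropic universes with a free function

Start from $\theta^a=(dt,\,a_1dx,\,a_2dy,\,a_3dz)$ with $a_i=a_i(t)$. Put $H_i=\dot a_i/a_i$, $\vartheta=\sum_iH_i$ and $q=\sum_{i<j}H_iH_j$. The Einstein tensor is diagonal, with

$$G_t{}^t=q,\qquad G_1{}^1=\dot H_2+\dot H_3+H_2^2+H_3^2+H_2H_3$$

and cyclic permutations. Equation (2) gives $T=-2q$ and $2\Sigma_\lambda{}^{\mu t}=\mathrm{diag}(0,\vartheta-H_1,\vartheta-H_2,\vartheta-H_3)$.

Apply the boost $\exp(\alpha J_1)$ with $\alpha=a_1(t)k(t)\,x$. Here $V_1=-(H_2+H_3)e_1$. The terms with $\partial_t\alpha$ cancel in the components of Eq. (14) that we need, and we find

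$$\bar T=-2q+2k(H_2+H_3),\qquad 2\bar\Sigma_\lambda{}^{\mu t}=\mathrm{diag}(0,\;\vartheta-H_1,\;\vartheta-H_2-k,\;\vartheta-H_3-k). \tag{27}$$

Choose any smooth function $\tau(t)$ with $\psi\equiv f'(\tau)\ne0$. Let $U=\tau\psi-f(\tau)$, so that $\dot U=\tau\dot\psi$. Where $H_2+H_3\neq0$, we obtain $\bar T=\tau$ by setting

$$k=\frac{\tau+2q}{2(H_2+H_3)}. \tag{28}$$

For a comoving perfect fluid with a smooth equation of state $p(\rho)$, all off-diagonal components of Eq. (7) vanish. With $k_1=0$ and $k_2=k_3=k$, the remaining equations are

$$E_0\equiv\psi q-\tfrac12U-\kappa\rho=0, \tag{29}$$

$$E_i\equiv\psi\,G_i{}^i+\dot\psi\,(\vartheta-H_i-k_i)-\tfrac12U+\kappa p=0\qquad(\text{no sum}). \tag{30}$$

The identities $\sum_iH_iG_i{}^i=\dot q+\vartheta q$ and $\sum_iH_i(\vartheta-H_i)=2q$ give

$$\dot E_0+\sum_iH_i(E_0-E_i)=\tfrac12\dot\psi\,(\bar T-\tau)-\kappa\left[\dot\rho+\vartheta(\rho+p)\right]. \tag{31}$$

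Equations (28) and (30), together with $\dot\rho=-\vartheta(\rho+p)$, form a regular system of ordinary differential equations for $a_i$, $H_i$ and $\rho$. By Eq. (31), its solutions satisfy $\dot E_0=-\vartheta E_0$, so the constraint (29) propagates. Every choice of $\tau(t)$, with initial data obeying the constraint and $H_2+H_3\ne0$, thus gives a solution on some time interval.

### B. Nonequivalent vacuum solutions

In vacuum, with $a_2=a_3=r(t)$ and $\dot r\ne0$, the system can be integrated. We have

$$\frac{d}{dt}\left(\psi^2r\dot r^2\right)=\psi r^2\dot r\left(E_1+\tfrac12U\right),\qquad E_0-E_1=\frac{2\psi\dot r}{r}\,\frac{d}{dt}\ln\left|\frac{a_1}{\psi\dot r}\right|. \tag{32}$$

Hence $E_0=E_1=0$ is solved by $a_1=\psi\dot r=\sqrt N$, with $N>0$ given below. Equation (31) then yields $E_2=E_3=0$. With $r$ as the time coordinate, the solution is

$$ds^2=\frac{\psi^2}{N}\,dr^2-N\,dx^2-r^2(dy^2+dz^2), \tag{33}$$

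$$N=\frac1r\left(C+\frac12\int\psi\,U\,r^2\,dr\right),\qquad \alpha=\frac r4\,(\tau\psi+U)\,x, \tag{34}$$

where $\tau(r)$ is arbitrary.

If $f$ is not affine, there is an interval on which $f'f''\neq0$. Choose a nonconstant $\tau(r)$ with values in it, on a bounded range of $r>0$, and take $C$ large enough that $N>0$. Equations (29) and (30) give

$$G_t{}^t-G_1{}^1=\frac{2\dot r\,\dot\psi}{r\,\psi}\not\equiv0. \tag{35}$$

The Weyl-invariant metric (33) is therefore not a vacuum solution of the TEGR for any cosmological constant. Together with Sec. III B, this proves (C).

### C. Continuations of a flat isotropic universe

The usual flat isotropic solution has $H_i=H$, $k=0$ and $\tau=-6H^2$. Suppose that $H\ne0$ and $f'f''\ne0$ at $t=t_0$. Replace $\tau$ by any smooth function that agrees with it for $t\le t_0$. Section VII A then gives a smooth solution with the same past, defined for some time beyond $t_0$.

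Different functions give different metrics. Indeed, $\partial E_0/\partial\tau=f''(q-\tau/2)=6H^2f''\ne0$ at $t_0$, so near $t_0$ the constraint determines $\tau$ from $q$ and $\rho$, and hence from the $a_i$. Since the coordinates are Gaussian, a diffeomorphism that fixes the past cannot remove the difference.

Non-unique evolution in $f(T)$ gravity was pointed out in Refs. [18,19]. Here it appears as a free function in the metric, for any $f$ with $f'f''\ne0$. The boost is unbounded in $x$, so the example says nothing about perturbations that decay at infinity.

## VIII. Discussion

At fixed metric, the torsion scalar obeys no restriction on a noncompact spacetime, and only Eq. (10) on a compact one. The search for tetrads with constant $T$, so far carried out case by case, therefore has a regular global solution on every noncompact spacetime with a tetrad.

This settles the comparison with the TEGR begun in Ref. [4]. The affine model has exactly the solutions of the TEGR. Every nonaffine model with $f(0)=-2\Lambda$ and $f'(0)=1$ has all the noncompact ones, together with others that depend on an arbitrary function.

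Some limits remain. The tetrads of Sec. IV are not given in closed form. We can keep stationarity, or control the energy-momentum on chosen surfaces, but we have not imposed axial symmetry or a falloff of the torsion, both of which are obtained for Kerr–AdS in Ref. [11]. The result for the model without a scalar field is local and assumes analyticity.

Finally, the size of the solution space has a physical cost. The field equations of a nonaffine model exclude no noncompact solution of the TEGR, and they do not determine the future of a flat isotropic universe where $Hf'f''\ne0$. Any prediction that distinguishes these models from GR must rest on additional conditions on the tetrad.
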